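\documentclass[10pt]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{note}{Note}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathsf{E}}
\newcommand{\1}{{\bf 1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\uC}{\underline{C}}
\newcommand{\oC}{\overline{C}}

\title{A Short Proof, with Two Corrections, of the Coding Theorem for Finite State Channels with Sampled Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the coding theorem of Asnani, Permuter and Weissman for Finite State Channels (FSCs) whose feedback is controlled by costly actions of the encoder and the decoder. We give a short, self-contained proof that rests on the inequalities of Markov, Chebyshev and Fano. The decoder scores each sub-block by a likelihood ratio averaged over the possible starting states, and compares the product of the scores with a threshold. Error exponents and super-additivity are not needed, and the existence of the limiting directed information follows from the coding theorem itself.

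The theorem as printed is false in two respects, and we give a counterexample for each. If the decoder actions are randomized, the directed information must be conditioned on them. In the formula for a general FSC, the cost constraint must hold from every initial state. We prove every part of the theorem with these amendments and with no additional assumption on the channel. The converse needs neither amendment, and the formula for stationary indecomposable channels without intersymbol interference needs only the first.
\end{abstract}

\section{Introduction}
\label{intro}
Feedback leaves the capacity of a memoryless channel unchanged \cite{Shannon56}, but it can raise the capacity of a channel with memory. A standard model of memory is the finite state channel (FSC), whose coding theorems without feedback are due to Blackwell, Breiman and Thomasian \cite{BBT58} and Gallager \cite{Gallager}. With feedback, the relevant notions are Massey's directed information \cite{Massey} and Kramer's causal conditioning \cite{Kramer03}; see \cite{Survey} for a recent survey. Permuter, Weissman and Goldsmith \cite{PWG} treated FSCs in which a fixed function $Z_i$ of each output is fed back. For stationary indecomposable channels without intersymbol interference (ISI), they obtained
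\begin{equation}
C=\lim_{N\to\infty}\frac1N\max_{Q(x^N\|z^{N-1})}I(X^N\to Y^N).
\end{equation}

Costly actions were studied in source coding in \cite{Vending} and in channel coding in \cite{ActionStates}. Asnani, Permuter and Weissman \cite{APW} let such actions control the feedback, so that the encoder sees $Z_i=f(A_{e,i},A_{d,i},Y_i)$. Their main result \cite[Section III]{APW} consists of an achievable rate and a converse for every FSC, and of the capacity in two cases. (All our references to \cite{APW} are to the arXiv text.)

The achievability proof in \cite{APW} follows \cite{PWG}, which follows Gallager. It needs a maximum likelihood error bound, the derivatives of the associated exponent, super-additivity of both the rates and the exponents, and uniform convergence of the exponents in Gallager's parameter. Other proofs are known for related models. Kim \cite{Kim} uses strong typicality and an ergodic decomposition, for a class of channels that contains the indecomposable FSCs without ISI but not all FSCs. Tatikonda and Mitter \cite{TM} give a general formula, which becomes a directed information rate once information stability has been verified. When the channel has no memory across blocks, Kramer \cite{Kramer14} applies the memoryless coding theorem to code trees.

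In this paper we show that a general FSC is hardly more difficult than that last case. Cut the transmission into sub-blocks of a fixed length $n$. The past affects a sub-block only through its starting state. We therefore score the sub-block by the \emph{average, over all starting states, of the usual likelihood ratio}. For a wrong message the score has mean at most one. For the right message, the averaging loses at most $\log|\cS|$ bits, whatever the state. Markov's and Chebyshev's inequalities then give achievability for each $n$. Fano's inequality gives the reverse bound, and the two bounds together force the limit to exist.

The ingredients have earlier sources. Code trees go back to Shannon \cite{Shannon61}. Their equivalence with causally conditioned distributions is a form of Kuhn's theorem \cite{Kuhn}, and versions of our Lemma \ref{trees} appear in \cite{Kramer03}, \cite{Kim}, \cite{TM}. Threshold decoding is from \cite{Shannon57}, and its use with a mismatched metric is standard \cite{Mismatch}. Abbe and Zheng \cite{AZ} combine finitely many likelihood ratios of our type for compound channels. They do so once for the whole codeword, whereas we do so in every sub-block. Random coding against a state that depends on the past is in the spirit of \cite{BBT60}, and the penalty $\log|\cS|$ is Gallager's. Our contribution is this combination of the ingredients, together with two corrections to the statement in \cite{APW}. The first correction is akin to the observation of Li and Elia \cite{LiElia} that directed information counts feedback noise as if it were a message.

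Section \ref{problem} sets up the model. Section \ref{results} states the theorem and compares it with the printed one. The whole proof is in Sections \ref{achievability} (achievability), \ref{converse} (converse) and \ref{noISI} (stationary channels). Section \ref{causal} allows decoder actions that depend on the current output. Sections \ref{example1} and \ref{example2} contain the counterexamples, which the proof does not use, and Section \ref{conclusion} concludes.

\section{Channel Model and Problem Formulation}
\label{problem}
All alphabets are finite, logarithms are binary, $h$ is the binary entropy function, and $x^i=(x_1,\dots,x_i)$. Given the input $X_i$ and everything that precedes it, the FSC draws its output and next state from $P(y_i,s_i|x_i,s_{i-1})$. The initial state has law $P(s_0)$ and is independent of the message. A subscript $p$, as in $\E_p$ or $I_p$, means that $S_0$ has law $p$, and a subscript $s$ means that $S_0=s$. We write
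\begin{equation}
P_p(y^N\|x^N)=\sum_{s_0,\dots,s_N}p(s_0)\prod_{i=1}^NP(y_i,s_i|x_i,s_{i-1}).
\end{equation}
A code of length $N$ operates through the following components.
\begin{itemize}
\item \textit{Encoder:} Each message $m$ has an \emph{encoder tree} $u(m)$, that is, a list of maps $z^{i-1}\mapsto(x_i,a_{e,i})$, $1\le i\le N$.
\item \textit{Decoder:} There is one \emph{decoder tree} $v$, that is, a list of maps $y^{i-1}\mapsto a_{d,i}$, and an estimate $\hat m(y^N)$.
\item \textit{Feedback Sampler:} The encoder receives $Z_i=f(A_{e,i},A_{d,i},Y_i)$, for a given function $f$.
\end{itemize}
The cost of a transmission is $\Lambda_N=\frac1N\sum_{i=1}^N\Lambda(A_{e,i},A_{d,i})$, and the budget is $\Gamma$. Subtracting a constant from both, we take $\min\Lambda=0$, and we assume $\Gamma\ge0$, since otherwise no code is allowed. To \emph{idle} is to use a fixed input and a fixed pair of actions of zero cost.

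\begin{definition}
A rate $R\ge0$ is \emph{achievable} if, for all large $N$, there are codes with $\lceil2^{NR}\rceil$ equiprobable messages and $\E_P\Lambda_N\le\Gamma$ whose maximal error probability tends to zero. It is \emph{uniformly achievable} if the same codes meet the cost and error requirements from every initial state. The suprema of these rates are $C(\Gamma)$ and $C^*(\Gamma)$, respectively.
\end{definition}
Thus $C(\Gamma)$ is the capacity defined in \cite{APW}. Uniformly achievable rates are achievable, and idling shows that $C^*(\Gamma)\ge0$.

A \emph{policy} $Q$ of length $N$ is a pair of causally conditioned distributions
\begin{equation}
Q(x^N,a_e^N\|z^{N-1})=\prod_{i=1}^NQ(x_i,a_{e,i}|x^{i-1},a_e^{i-1},z^{i-1}),\qquad
Q(a_d^N\|y^{N-1})=\prod_{i=1}^NQ(a_{d,i}|a_d^{i-1},y^{i-1}).
\end{equation}
With $z_i=f(a_{e,i},a_{d,i},y_i)$, it induces the joint law
\begin{equation}
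\label{law}
P_p(x^N,a_e^N,a_d^N,y^N)=Q(x^N,a_e^N\|z^{N-1})\,Q(a_d^N\|y^{N-1})\,P_p(y^N\|x^N).
\end{equation}
Its directed information, causally conditioned on the decoder actions, is
\begin{equation}
\label{J}
J_p(Q)=\sum_{i=1}^NI_p(X^i;Y_i|Y^{i-1},A_d^{i-1}).
\end{equation}
Deleting $A_d^{i-1}$ from (\ref{J}) gives $I_p(X^N\to Y^N)$. The two are equal for a policy with a \emph{deterministic decoder}, that is, one in which each $A_{d,i}$ is a function of $Y^{i-1}$, as it is in a code.

\section{Main Results}
\label{results}
With maxima over policies of length $N$, define
\begin{align}
\uC_N(\Gamma)&=\frac1N\max\Big\{\min_sJ_s(Q):\ \E_s\Lambda_N\le\Gamma\text{ for all }s\in\cS\Big\},\label{lowerC}\\
\oC_N(\Gamma)&=\frac1N\max\Big\{\max_sJ_s(Q):\ \E_P\Lambda_N\le\Gamma\Big\},\\
C_N(\Gamma)&=\frac1N\max\big\{J_P(Q):\ \E_P\Lambda_N\le\Gamma\big\}.
\end{align}
The maxima exist by compactness and continuity.

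\begin{theorem}
\label{main}
The following hold for every FSC and every $\Gamma\ge0$.
\begin{enumerate}
\item \textbf{Achievable Rate:} The limit below exists, and every smaller rate is achievable, even uniformly:
\begin{equation}
\lim_{N\to\infty}\uC_N(\Gamma)=\sup_N\left[\uC_N(\Gamma)-\frac{\log|\cS|}{N}\right].
\end{equation}
\item \textbf{Converse:} If $R$ is achievable and $\epsilon>0$, then $R\le\oC_N(\Gamma)+\epsilon$ for all large $N$.
\item \textbf{Capacity, all initial states possible:} If $P(s)>0$ for all $s$, and codes must meet the budget from every initial state, then the capacity is $\lim_N\uC_N(\Gamma)$.
\item \textbf{Capacity, stationary case:} If the FSC is stationary and indecomposable and has no ISI, then $C(\Gamma)=\lim_NC_N(\Gamma)$.
\end{enumerate}
All four statements also hold if the maxima are restricted to deterministic decoders, in which case $J$ is the ordinary directed information.
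\end{theorem}

\begin{note}
The statement in \cite{APW} differs from Theorem \ref{main} in two ways.
\begin{itemize}
\item It uses $I(X^N\to Y^N)$ even for randomized decoders. This makes parts 1, 3 and 4 false, even without costs (Section \ref{example1}). There is no difference when only the encoder acts.
\item It asks only for $\E_P\Lambda_N\le\Gamma$, both in (\ref{lowerC}) and for the codes in part 3. This makes parts 1 and 3 false, even when only the encoder acts (Section \ref{example2}). There is no difference when actions are free.
\end{itemize}
The printed converse is true as it stands, since it follows from part 2 for deterministic decoders. Parts 1, 2 and 4 concern exactly the operational problem of \cite{APW}. For a general FSC with the cost averaged over $S_0$, we prove the bounds in parts 1 and 2 but claim no exact formula.
\end{note}

\section{Achievability}
\label{achievability}
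This section proves the following bound for a single sub-block length.
\begin{theorem}
\label{direct}
For every $n$, each rate $R<\uC_n(\Gamma)-\frac1n\log|\cS|$ is uniformly achievable.
\end{theorem}

\subsection{Code Trees}
Let $U$ be a random encoder tree and $V$ a random decoder tree, both of length $n$, with $U,V,S_0$ independent. The decoder knows its own tree, so we regard $O=(V,Y^n)$ as its observation.

\begin{lemma}
\label{trees}
The trees generate the law (\ref{law}) for a policy $Q$ that does not depend on $p$, and every policy arises in this way. Moreover,
\begin{equation}
\label{identity}
J_p(Q)=I_p(U;O)\le\sum_sp(s)J_s(Q).
\end{equation}
\end{lemma}
\begin{IEEEproof}
The pair $(v,y^{i-1})$ determines $a_d^{i-1}$, and the triple $(u,a_d^{i-1},y^{i-1})$ determines $x^i$ recursively. Multiplying the channel probabilities and summing over the states gives
\begin{equation}
\label{treechannel}
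P_p(y^i|u,v)=P_p(y^i\|x^i),\qquad x^i=x^i(u,a_d^{i-1},y^{i-1}).
\end{equation}
A tuple $(x^n,a_e^n,a_d^n,y^n)$ can occur only if $U$ answers $z^{n-1}$ with $(x^n,a_e^n)$ and $V$ answers $y^{n-1}$ with $a_d^n$. Given these two independent events, it has probability $P_p(y^n\|x^n)$. By the chain rule, the probabilities of the two events are causally conditioned distributions. This proves (\ref{law}). To obtain a prescribed policy, label each tree from the root down, drawing each label from the policy given the path and the labels above it.

Next,
\begin{align}
I_p(U;O)&\stackrel{(a)}{=}\sum_{i=1}^n\big[H_p(Y_i|Y^{i-1},V)-H_p(Y_i|Y^{i-1},U,V)\big]\\
&\stackrel{(b)}{=}\sum_{i=1}^n\big[H_p(Y_i|Y^{i-1},A_d^{i-1})-H_p(Y_i|Y^{i-1},A_d^{i-1},X^i)\big]=J_p(Q),
\end{align}
where
\begin{itemize}
\item (a) uses the independence of $U$ and $V$ and the chain rule.
\item (b) holds because (\ref{treechannel}) depends on $(u,v)$ only through $x^i$, and its average over $u$ depends on $v$ only through $a_d^{i-1}$. The conditional laws of $Y_i$ are ratios of these expressions at times $i$ and $i-1$.
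\end{itemize}
Finally, $U$ is independent of $S_0$, so $I_p(U;O)\le I_p(U;O|S_0)=\sum_sp(s)J_s(Q)$.
\end{IEEEproof}

\subsection{Encoding Scheme}
Let $Q$ attain $\uC_n(\Gamma)$, let $(U,V)$ generate $Q$, and put $\alpha=n\uC_n(\Gamma)-\log|\cS|$. Since $0\le nR<\alpha$, there is a $\delta\in(0,1)$ with
\begin{equation}
\label{delta}
nR<(1-\delta)(\alpha-\delta).
\end{equation}
A block of length $N$ consists of $k=\lfloor(1-\delta)N/n\rfloor$ sub-blocks of length $n$, followed by idling. We begin with $2\lceil2^{NR}\rceil$ messages. For each $j\le k$, draw one copy $V_j$ of $V$ and, for each message $m$, a copy $U_j(m)$ of $U$, all independently. To send $m$, the terminals run $U_j(m)$ and $V_j$ in sub-block $j$. Let $O_j$ consist of $V_j$ and the outputs of that sub-block.

\subsection{Decoding}
Let $W_s(o|u)$ be the law of $O$ given $U=u$ and $S_0=s$, and let $W_s(o)=\E\,W_s(o|U)$. Define the score
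\begin{equation}
\label{score}
q(u,o)=\frac1{|\cS|}\sum_{s:\,W_s(o)>0}\frac{W_s(o|u)}{W_s(o)}.
\end{equation}
Each ratio averages to one over $U$, so
\begin{equation}
\label{wrong}
\E\,q(U,o)\le1\qquad\text{for every fixed }o.
\end{equation}
Keeping only the term of the true state and using Lemma \ref{trees} gives
\begin{equation}
\label{right}
\E_s\log q(U,O)\ge I_s(U;O)-\log|\cS|=J_s(Q)-\log|\cS|\qquad\text{for every }s.
\end{equation}
A message $m$ \emph{passes} if $\prod_{j=1}^kq(U_j(m),O_j)\ge2^{k(\alpha-\delta)}$. The decoder outputs a message that passes, or an arbitrary message if none does.

\subsection{Probability of Error and Cost}
Let $c(u,o)$ be the cost per letter of a sub-block, which is determined by $(u,o)$. Fix the initial state and the transmitted message $m$. We say that the transmission \emph{fails} if another message passes, if $m$ does not pass, or if $\frac1k\sum_jc(U_j(m),O_j)>(1+\delta)\Gamma$.

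\textit{Wrong messages.} For $m'\ne m$, the trees $U_j(m')$ are independent of one another and of $(O_1,\dots,O_k)$. By (\ref{wrong}), the product of their scores has mean at most one. By Markov's inequality and the union bound, some wrong message passes with probability at most $2\lceil2^{NR}\rceil2^{-k(\alpha-\delta)}$. This tends to zero by (\ref{delta}).

\textit{The right message and the cost.} Let $g$ be either $\log q$ or $c$, and put $\bar g(s)=\E_s\,g(U,O)$. The function $g$ is finite on the finitely many pairs $(u,o)$ that can occur. Let $T_j=S_{(j-1)n}$ be the starting state of sub-block $j$. Given the trees, outputs and states of the earlier sub-blocks, $(U_j(m),O_j)$ has the law of $(U,O)$ started from $T_j$. Hence each term $g(U_j(m),O_j)-\bar g(T_j)$ has mean zero given the earlier terms. These terms are thus bounded and uncorrelated, and Chebyshev's inequality gives
\begin{equation}
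\label{lln}
\frac1k\sum_{j=1}^kg(U_j(m),O_j)-\frac1k\sum_{j=1}^k\bar g(T_j)\longrightarrow0\quad\text{in probability}.
\end{equation}
By (\ref{right}) and the choice of $Q$, whatever the states are,
\begin{equation}
\label{drift}
\frac1k\sum_{j=1}^k\overline{\log q}\,(T_j)\ge\alpha,\qquad\frac1k\sum_{j=1}^k\bar c(T_j)\le\Gamma.
\end{equation}
So $m$ passes with probability tending to one. If $\Gamma>0$, the probability of excess cost also tends to zero. If $\Gamma=0$, the cost is nonnegative and has mean zero, so it vanishes almost surely.

\textit{Selection of a code.} Sum the failure probability over the initial states and average it over the messages. We have shown that the mean $\epsilon_N$ of this quantity over the random trees tends to zero. Fix trees of positive probability for which it is at most $\epsilon_N$, and discard the worse half of the messages. Each remaining message fails with probability at most $2\epsilon_N$ from every initial state, which bounds its error probability. If $\Gamma=0$, its cost is zero. If $\Gamma>0$, its expected cost is at most
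\begin{equation}
(1-\delta)(1+\delta)\Gamma+2\epsilon_N\max\Lambda,
\end{equation}
which is less than $\Gamma$ for large $N$. This proves Theorem \ref{direct}.

\section{Converse}
\label{converse}
\begin{lemma}
\label{fano}
A code of length $N$ with $\lceil2^{NR}\rceil$ messages induces a policy $Q$ with a deterministic decoder and with the same expected cost under every initial law. If the error probability under the law $p$ is at most $\epsilon\le1$, then $J_p(Q)\ge(1-\epsilon)NR-1$.
\end{lemma}
\begin{IEEEproof}
Apply Lemma \ref{trees} to $U=u(M)$, with $M$ uniform, and to the constant tree $V=v$. Then $J_p(Q)=I_p(U;Y^N)\ge I_p(M;Y^N)$ by data processing, and Fano's inequality gives the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of parts 1--3 of Theorem \ref{main}]
We have
\begin{equation}
\label{sandwich}
C^*(\Gamma)\stackrel{(a)}{\le}\liminf_{N\to\infty}\uC_N(\Gamma)\le\limsup_{N\to\infty}\uC_N(\Gamma)
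\stackrel{(b)}{\le}\sup_n\left[\uC_n(\Gamma)-\frac{\log|\cS|}{n}\right]\stackrel{(c)}{\le}C^*(\Gamma),
\end{equation}
where
\begin{itemize}
\item (a) is Lemma \ref{fano}, applied to each initial state.
\item (b) holds because $\frac1N\log|\cS|\to0$.
\item (c) is Theorem \ref{direct}.
\end{itemize}
Equality therefore holds throughout, and part 1 follows from Theorem \ref{direct}.

For part 2, apply Lemma \ref{fano} with $p=P$, and note that $J_P(Q)\le\max_sJ_s(Q)$ by (\ref{identity}).

In part 3, the error probability from state $s$ is at most $1/P(s)$ times the error probability under $P$. The capacity in question is therefore $C^*(\Gamma)$, and (\ref{sandwich}) applies.
\end{IEEEproof}

\section{Capacity for Stationary Indecomposable FSC without ISI}
\label{noISI}
An FSC has \emph{no ISI} if $P(s_i|x_i,s_{i-1})=P(s_i|s_{i-1})$. The states then form the same Markov chain under every code. Such a channel is \emph{stationary} if the initial law $P$ is invariant for this chain. It is \emph{indecomposable} if $P(S_l=s|s_0)-P(S_l=s|s_0')\to0$ as $l\to\infty$, for all $s,s_0,s_0'$. When both hold, averaging over $s_0'\sim P$ gives
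\begin{equation}
\label{mixing}
P(S_l=s|s_0)\longrightarrow P(s).
\end{equation}

\begin{IEEEproof}[Proof of part 4 of Theorem \ref{main}]
Use the scheme of Section \ref{achievability} with a policy $Q$ attaining $C_n(\Gamma)$ and with $\alpha=nC_n(\Gamma)-\log|\cS|$. Compute all probabilities under the single initial law $P$. Only (\ref{drift}) needs a new justification. The sequence $\bar g(T_j)$ is stationary, and by (\ref{mixing}) its covariances tend to zero with the lag. Chebyshev's inequality gives
\begin{equation}
\frac1k\sum_{j=1}^k\bar g(T_j)\longrightarrow\sum_sP(s)\bar g(s)\quad\text{in probability}.
\end{equation}
For $g=\log q$, the limit is at least $J_P(Q)-\log|\cS|=\alpha$, by (\ref{right}) and (\ref{identity}). For $g=c$, it is the expected cost of each sub-block, which is at most $\Gamma$. So (\ref{drift}) holds up to a term that vanishes in probability, and the cost still has mean zero if $\Gamma=0$. This is all that the analysis requires, and hence $C(\Gamma)\ge C_n(\Gamma)-\frac1n\log|\cS|$ for every $n$. Together with Lemma \ref{fano}, this gives
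\begin{equation}
\limsup_{n\to\infty}C_n(\Gamma)\le C(\Gamma)\le\liminf_{N\to\infty}C_N(\Gamma),
\end{equation}
as required.
\end{IEEEproof}

The coding scheme works for any policy that meets the budget, and Lemma \ref{fano} produces only deterministic decoders. The same proofs therefore apply to the restricted maxima, which completes the proof of Theorem \ref{main}.

\section{Causal Action Encoding at the Decoder}
\label{causal}
Suppose, as in \cite[Section VII]{APW}, that $A_{d,i}$ may also depend on $Y_i$. A decoder tree is now a list of maps $y^i\mapsto a_{d,i}$, and the second factor of a policy is $Q(a_d^N\|y^N)=\prod_iQ(a_{d,i}|a_d^{i-1},y^i)$. It remains true that $(v,y^{i-1})$ determines $a_d^{i-1}$, so (\ref{treechannel}) holds, and Lemma \ref{trees} follows as before. The cost of a sub-block is still a function of $(u,o)$. Nothing else about decoder trees was used, so Theorem \ref{main} holds in this setting too.

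\section{Example 1: Randomized Decoder Actions}
\label{example1}
In this example actions are free, only the decoder acts, and the unconditioned directed information exceeds the capacity.

Let $S_0,S_1,\dots$ be i.i.d.\ and uniform on $\{1,2,3\}$. The input is binary, and $Y_i=(B_i,S_i)$, where $B_i$ is the response to $X_i$ of the binary channel numbered $S_{i-1}$. The new state is independent of $B_i$ and of the past. Channel 1 is noiseless. Channel 2 passes $0$ and replaces $1$ by a fair bit. Channel 3 passes $1$ and replaces $0$ by a fair bit. A decoder action is a map $a:\{1,2,3\}\to\{0,1\}$, and $Z_i=A_{d,i}(S_i)$. This FSC is stationary and indecomposable, has no ISI, and gives every initial state positive probability.

For a Bernoulli$(t)$ input, the three channels have mutual informations
\begin{equation}
\psi_1(t)=h(t),\qquad\psi_2(t)=h(t/2)-t,\qquad\psi_3(t)=\psi_2(1-t).
\end{equation}
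These are strictly concave, with the distinct maximizers $t_1=\frac12$, $t_2=\frac25$ and $t_3=\frac35$. Put
\begin{equation}
D=\frac13\sum_s\psi_s(t_s),\qquad D'=\max_{a}\ \max_{r_0,r_1\in[0,1]}\ \frac13\sum_s\psi_s(r_{a(s)}).
\end{equation}
The maximum is attained, and every $a$ gives two states the same value, so $D'<D$.

\textit{The printed formulas give at least $D$.} Let the decoder draw all the bits $A_{d,i}(s)$ independently, with $A_{d,i}(s)\sim\text{Bernoulli}(t_s)$, and let $X_i=Z_{i-1}$ for $i\ge2$. Given $(S_0,Y^{i-1})$, the input $X_i$ is Bernoulli$(t_{S_{i-1}})$. Hence $I(X^N\to Y^N)\ge(N-1)D$, with or without conditioning on the initial state.

\textit{The capacity is at most $D'$.} Take any code, let $i\ge2$, and put $G=(Y^{i-2},B_{i-1})$, so that $Y^{i-1}=(G,S_{i-1})$. Then $G$ determines $A_{d,i-1}$, the pair $(M,G)$ determines $Z^{i-2}$, and $S_{i-1}$ is uniform and independent of $(M,G)$. The input $X_i$ is a function of $M$, $Z^{i-2}$ and $A_{d,i-1}(S_{i-1})$. So, for each value of $G$, the probability $\Pr(X_i=1|G,S_{i-1}=s)$ depends on $s$ only through the bit $A_{d,i-1}(s)$. It follows that
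\begin{equation}
I(M;Y_i|Y^{i-1})=I(X_i;B_i|G,S_{i-1})\le D'.
\end{equation}
Thus $I(M;Y^N)\le1+(N-1)D'$, and Fano's inequality gives $C\le D'<D$.

\begin{note}
Under the policy above, the information that crosses the channel is the decoder's own randomness. The error bound in \cite[Appendix B]{APW} draws fresh decoder actions for each competing message, although all messages share one decoder tree. Our proof accounts for this by making $V_j$ part of the observation $O_j$.
\end{note}

\section{Example 2: Cost Averaged over the Initial State}
\label{example2}
In this example only the encoder acts, so $J$ is the ordinary directed information. We show that replacing the constraint in (\ref{lowerC}) by $\E_P\Lambda_N\le\Gamma$ gives a rate that is not achievable.

The state is $S_i=(L_i,K_i)$, where the \emph{keys} $K_i$ are i.i.d.\ and uniform on $\mathcal X=\mathbb Z_4$, independently of the \emph{modes} $L_i\in\{\mathsf g,\mathsf b,\mathsf t\}$. The modes $\mathsf g$ and $\mathsf b$ are absorbing, and $\mathsf t$ moves in one step to $\mathsf g$ or $\mathsf b$ with equal probability. The initial probabilities of $\mathsf g,\mathsf b,\mathsf t$ are $\frac1{10},\frac1{10},\frac8{10}$, so every initial state is possible. The output is $Y_i=(B_i,L_{i-1},K_i)$, where
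\begin{equation}
B_i=X_i\ \text{ if }L_{i-1}=\mathsf g,\qquad B_i=\1_{\{X_i=K_{i-1}\}}\ \text{ otherwise}.
\end{equation}
The action $A_{e,i}\in\{0,1\}$ costs $A_{e,i}$, and $\Gamma=\frac1{10}$. The feedback is $Z_i=(L_{i-1},K_i)$ if $A_{e,i}=1$, and $Z_i=(L_{i-1},\ast)$ otherwise.

\textit{The printed formula gives at least $1$.} The encoder learns $L_0$ from $Z_1$. If $L_0=\mathsf b$, it pays from time 2 on, and from time 3 on it sends $K_{i-1}$ or $K_{i-1}+1$ with equal probability. In all other cases it does not pay and sends independent uniform inputs. Then $\E_P\Lambda_N\le\frac1{10}$. For $i\ge3$, the term $I_s(X^i;Y_i|Y^{i-1})$ equals $1$ if the initial mode is $\mathsf b$ and $2$ if it is $\mathsf g$. If the initial mode is $\mathsf t$, the term is at least $\frac12\cdot2=1$, because $Y_2$ reveals $L_1$. So the minimum over $s$ of the directed information is at least $N-2$.

\textit{The capacity is less than $1$.} The event $F=\{L_1=\mathsf b\}$ has probability $\frac12$ and is independent of $M$. Take any code with $\E_P\Lambda_N\le\frac1{10}$. Conditioning on $F$ at most doubles its error probability, and $\E[\Lambda_N|F]\le\frac15$. On $F$ we have $B_i=\1_{\{X_i=K_{i-1}\}}$ for all $i$. A key that was not fed back is matched with probability $\frac14$. Hence, with $A_{e,0}=0$,
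\begin{equation}
\frac1N\sum_{i=1}^N\Pr(B_i=1|F)\le\frac14+\frac1N\sum_{i=1}^N\Pr(A_{e,i-1}=1|F)\le\frac9{20}.
\end{equation}
The modes and keys are independent of $M$, so $I(M;Y^N|F)\le H(B^N|F)\le Nh(9/20)$, by the concavity of $h$ and its monotonicity on $[0,\frac12]$. Fano's inequality, conditioned on $F$, gives $C(\Gamma)\le h(9/20)<1$.

\begin{note}
The proof of \cite[Theorem 1]{APW} concatenates two policies and charges the second as though it started from $P(s_0)$. Here a second sub-block starts in mode $\mathsf b$ with probability $\frac12$, so it costs five times as much as the first.
\end{note}

\section{Conclusion}
\label{conclusion}
The direct part of the coding theorem for FSCs with sampled feedback reduces to the two properties (\ref{wrong}) and (\ref{right}) of the score (\ref{score}). One law of large numbers handles both the error and the cost, and the converse supplies the existence of the limits. With trivial action alphabets, the same argument proves the corresponding capacity formulas of \cite{PWG}. The two examples show that neither amendment to the statement of \cite{APW} can be omitted. We have not determined the capacity of a general FSC whose cost is constrained only on average over the initial state.

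\end{document}
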